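\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}
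\newcommand{\cl}{\mathbf c}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RR}{RR}

\begin{document}
\title[Reduced spaces and multiplicities]{Reduced spaces, splines and multiplicities of the index of transversally elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group, possibly disconnected. To any $G$-transversally elliptic symbol we attach a manifold with a line bundle and a moment map, and we prove that the multiplicities of the index are Riemann--Roch numbers of reduced spaces. For a torus, every quasi-polynomial in Vergne's spline formula is identified with an orbifold index. It computes the multiplicities on an explicit polyhedron larger than its chamber, and the bounds defining this polyhedron are sharp. We also extend the spline formula to all compact Lie groups.
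\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a manifold $M$ carrying an action of a compact Lie group $G$. Let $p:T^*M\to M$ be the projection, $\mu:T^*M\to\g^*$ the moment map, and $\sigma:p^*\CE^+\to p^*\CE^-$ an equivariant bundle map. We assume that $\sigma$ is transversally elliptic: the set $K$ of points of $\mu^{-1}(0)$ where $\sigma$ is not invertible is compact. Then $\sigma$ has an index \cite{At},
$$\Index_G(\sigma)=\sum_{V\in\hat G}\mult_G(\sigma)(V)\,V,$$
and we want to compute the integers $\mult_G(\sigma)(V)$.

For connected $G$, Vergne \cite{V1} expressed them by splines, extending the linear case treated in \cite{DPV2}. Let $T$ be a maximal torus, with Lie algebra $\ft$ and weight lattice $\Lambda$. For the spline formulae we assume:
\begin{quote}
(H)\quad No non zero element of $\ft$ acts trivially on a component of $M$.
\end{quote}
This can always be arranged, without changing the index, by taking the product of $\sigma$ with the Bott symbol of a faithful representation. When $G=T$, Vergne builds piecewise polynomial functions $m(g,\sigma)$ on $\ft^*$ from the Chern character of $\sigma$ and the formal $\hat A$ class (see Subsection \ref{sub:splines}). She proves that
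\begin{equation}\label{eq:vergne}
\mult_T(\sigma)(\lambda)=\sum_{g\in T}g^{-\lambda}\lim_{y\to\lambda}m(g,\sigma)(y),
\end{equation}
where the limit is taken along any generic direction. The case of a connected group is deduced from this one.

Three questions remain after \cite{V1}. The first, raised there, is whether for general $\sigma$ the right hand side of \eqref{eq:vergne} is an index on a reduced space. The $[Q,R]=0$ theorems \cite{MS,TZ,P1,PV2,HS} give such an interpretation for Dirac operators twisted by a line bundle, or by a bundle satisfying a positivity condition. For arbitrary bundles we know only of asymptotic results \cite{PV1,LPV}, and of the formula of \cite{BKR}, which involves eta invariants and is of a different kind. The second question is where the walls lie, and how far beyond them each polynomial remains valid. The third is the case of a disconnected group. We answer these three questions.

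\bigskip

Let us describe the reduced spaces. Take two copies of a compact neighborhood of $K$ in $T^*M$. Put $\CE^+$ on one and $\CE^-$ on the other, and glue them along the boundary by $\sigma$. This can be done over a region $|\mu|<\epsilon$, and gives a vector bundle $E\to N$. Let $\pi:P\to N$ be the bundle of lines in $E$, with tautological bundle $L$ and vertical tangent bundle $T_\pi$. A connection on $E$ has a moment $\Phi(X)$, which is a Hermitian endomorphism depending linearly on $X\in\g$. For a unit vector $e$ of $E$, set
\begin{equation}\label{eq:Psi}
\la\Psi(e),X\ra=(\Phi(X)e,e)+s\la\mu,X\ra .
\end{equation}
Here $s$ is a large number, depending on the bounded region of $\g^*$ under study. The manifold $P$ is stably complex, and $\Psi$ is a moment map for $L$. When $G=T$, the reduced space $P_y=\Psi^{-1}(y)/T$ is a compact orbifold for almost every $y$.

We next describe the walls. A \emph{weight} of $X\in\g$ on a complex representation is an eigenvalue of $-iX$. If $W$ is a real representation, $\nu(X,W)$ denotes the sum of the positive weights of $X$ on $W_\C$.

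\begin{definition}\label{def:walls}
Let $G$ be abelian, with identity component $T$. A \emph{wall} is a triple $(U,F,w)$ such that:

$\bullet$ $U\in\ft$ and $\la\Lambda,U\ra=\Z$;

$\bullet$ $F$ is a component of $M^U$, the subalgebra acting trivially on $F$ is $\R U$, and $T^*F$ meets $K$;

$\bullet$ $w$ is a weight of $U$ on $(\CE^+\oplus\CE^-)|_F$.

\noindent Its \emph{width} is $\nu_F=\nu(U,T_xM)$, for $x\in F$. A \emph{chamber} $\fc$ is a component of the complement in $\ft^*$ of the hyperplanes $\la y,U\ra=w$. We set
$$\hat\fc=\{y:\ \la y,U\ra<w+\nu_F\ \text{ for all walls such that }\la\fc,U\ra<w\}.$$
\end{definition}

There are finitely many walls, and $(-U,F,-w)$ is a wall whenever $(U,F,w)$ is. Under (H) the widths are positive integers, so $\hat\fc$ contains the closure of $\fc$.

\begin{theorem}\label{th:torus}
Let $G=T$ be a torus, assume {\rm(H)}, and let $\fc$ be a chamber.

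$\bullet$ On $\fc$, each function $m(g,\sigma)$ is given by one polynomial $m_\fc(g,\sigma)$.

$\bullet$ For almost every $y\in\fc$ and for all $\lambda\in\Lambda$,
$$\sum_{g\in T}g^{-\lambda}m_\fc(g,\sigma)(\lambda)=\RR(P_y,\,L\otimes\C_{-\lambda}\otimes\ext T_\pi^*).$$

$\bullet$ This number is equal to $\mult_T(\sigma)(\lambda)$ for all $\lambda\in\Lambda\cap\hat\fc$.

$\bullet$ For almost every $y$ near $\lambda$, we have $\mult_T(\sigma)(\lambda)=\RR(P_y,L\otimes\C_{-\lambda})$.
\end{theorem}

Formula \eqref{eq:vergne} is the case where $\lambda$ lies in the closure of $\fc$. The inequalities defining $\hat\fc$ cannot be relaxed in general (Example \ref{ex:sharp}).

\begin{theorem}\label{th:general}
Let $G$ be any compact Lie group, and let $\sigma$ be any $G$-transversally elliptic symbol.

$\bullet$ The invariant part of $\Index_G(\sigma)$ is the Riemann--Roch number of $(\Psi^{-1}(0)/G,L)$. When $0$ is a singular value, this number is defined by localization near $\Psi^{-1}(0)$ {\rm(Theorem \ref{th:QR})}.

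$\bullet$ With no regularity assumption, each multiplicity is the Riemann--Roch number of an explicit reduced orbifold {\rm(Corollary \ref{cor:orbifold})}.

$\bullet$ Under {\rm(H)}, all multiplicities are given by the spline formula \eqref{eq:general}.
\end{theorem}

\begin{example}
Let $S^1$ act on $M=\C^2$ by homotheties, and let $\sigma$ be the Bott symbol. Its index is the trivial representation. The walls are at $-2,-1,0,1,2$ and have width $2$. The function $m(1,\sigma)$ is the spline called $Db_4$ in \cite{V1}. On $\fc=(1,2)$ it is equal to $\frac16(1-y)(2-y)(3-y)$. Formula \eqref{eq:vergne} uses this polynomial at $\lambda=1,2$. We have $\hat\fc=(-1,4)$, and the polynomial gives the multiplicities $1,0,0,0$ at $\lambda=0,1,2,3$. It fails at both endpoints $-1$ and $4$.
\end{example}

Here is an outline of the proofs, with the sources of the ideas. We do not use \eqref{eq:vergne}. We first write $\Index_G(\sigma)$ as a localized Riemann--Roch character of $(P,L)$. The passage to the Dolbeault operator of $T^*M$ is a topological form of a theorem of Kasparov \cite{Kas}. The gluing is the clutching construction of \cite{BD}, and the two-form on $P$ is Sternberg's coupling form \cite{St}. We then apply the localization theorem of Paradan and Vergne \cite{P1,PV1}, so we do not obtain a new proof of the classical $[Q,R]=0$ theorem. The widths appear because the weights of $TM_\C$ come in opposite pairs.

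Enlarged chambers are known for partition functions and box splines \cite{SV,DPV2,V3}, and in Hamiltonian geometry \cite{P2}. Our wall crossing argument follows the last reference. The factor $\ext T_\pi^*$ cancels the extra walls created by projectivizing. Finally, we compare Fourier transforms with integrals on reduced spaces as in \cite{W,JK,Me}.

\section{Preliminaries}

\subsection{Transversally elliptic symbols}
Invariant metrics identify $\g$ with $\g^*$ and vectors with covectors. We write $v_X$ for the vector field generated by $-X$, and $\ell$ for the Liouville form, so that $\la\mu,X\ra=\ell(v_X)$. For a vector $w$ of a Hermitian space $W$, let $\cl(w)$ be the sum of the exterior product by $w$ on $\ext W$ and of its adjoint. The product of symbols is denoted by $\boxtimes$. We use the following properties of the index, valid for all compact Lie groups \cite[Lectures 3 and 4]{At}.

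(A1) The index is additive. It is unchanged by a homotopy whose sets $K$ stay in a compact set, and by restriction to an invariant neighborhood of $p(K)$.

(A2) Let $P\to N$ be the bundle with compact fiber $Y$ associated to a $G$-equivariant principal $H$-bundle. Let $\tau$ be transversally elliptic on $N$, and let $\tau'$ be elliptic and $H$-equivariant on $Y$. Then $\tau\boxtimes\tau'$ has the same index as $\tau$ twisted by the virtual bundle associated to $\Index_H(\tau')$. This also holds when $Y$ is a Euclidean space and $\tau'$ is its Bott symbol $\cl(\xi+ib)$, of index $1$. Here $\xi$ is the point and $b$ is the covector.

(A3) For a closed subgroup $S\subset G$, restriction identifies the classes of $G$-transversally elliptic symbols on $G\times_SM$ with those of $S$-transversally elliptic symbols on $M$. It preserves the invariant part of the index.

\subsection{Localized Riemann--Roch characters}\label{sub:loc}
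Let $P$ be a $G$-manifold, with a Hermitian bundle $\CT$ and an equivariant isometry $TP\oplus\R\simeq\CT\oplus\R$. The spinor bundle of this stable complex structure is $\CS=\ext\CT$. A vector $(w,t)\in\CT\oplus\R$ acts on it by $\cl(w,t)=\cl(w)+t\Gamma$, where $\Gamma$ is the parity operator. The grading is given by the action of the unit vector of the left hand factor $\R$.

Let $\CF$ be a graded equivariant bundle and $\Psi:P\to\g$ an equivariant map. Put $\kappa_\Psi(e)=v_{\Psi(e)}(e)$. Let $Z$ be a compact invariant open subset of the zero set of $\kappa_\Psi$. The symbol $\cl(\zeta-\kappa_\Psi)$ on $\CS\otimes\CF$, $\zeta\in T^*P$, is transversally elliptic near $Z$. We denote its index by $Q(\CF,\Psi,Z)$, and we omit $Z$ when it is the whole zero set.

The next theorem is due to Paradan \cite{P1}. It is proved in \cite{PV1} for arbitrary Clifford bundles and for possibly disconnected groups. It involves only a neighborhood of $Z$.

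\begin{theorem}\label{th:PV}
Let $\Psi$ be a moment map for a closed invariant two-form, possibly degenerate.

{\rm(a)} If $0$ is a regular value and $Z=\Psi^{-1}(0)$, then
$$[Q(\CF,\Psi,Z)]^G=\RR(Z/G,\CF).$$
This is the index of the Dirac operator of the orbifold $Z/G$, twisted by $\CF$, for the spinor bundle defined by $\CS|_Z=\CS_{red}\otimes\ext\g_\C$.

{\rm(b)} If $\beta\neq0$ and $Z=G\cdot Z'$ with $Z'=Z\cap\Psi^{-1}(\beta)$, then $Q(\CF,\Psi,Z)$ is induced from the virtual representation
$$Q_{G_\beta}(P^\beta,\CS_\beta\otimes\CF\otimes\Sym\CN,Z')\otimes\ext(\g/\g_\beta)_\C$$
of the centralizer $G_\beta$. The first factor is the localized index on $P^\beta$. The normal bundle $\CN$ of $P^\beta$ has the complex structure for which the weights of $\beta$ are positive, and $\CS|_{P^\beta}=\CS_\beta\otimes\ext\overline\CN$.
\end{theorem}

In (b), $\beta$ acts trivially on $P^\beta$. It acts on $\CS_\beta$ with weight $t(\beta)$, the sum of its positive weights on $\CT$. Let $w(\beta,\CF)$ be its least weight on $\CF$. Then every weight of $\beta$ in the inducing representation is at least
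\begin{equation}\label{eq:bound}
\min_{Z'}\big(w(\beta,\CF)+t(\beta)\big)-\nu(\beta,\g).
\end{equation}

\subsection{The formal $\hat A$ class and the splines}\label{sub:splines}
In this subsection $G$ is abelian, and its identity component $T$ has dimension $r$. We follow the conventions of \cite{BGV}. Thus $d_\ft=d-\iota(v_X)$, and an invariant Hermitian connection has equivariant curvature $R(X)=\nabla^2+i\Phi(X)$, with $i\Phi(X)=\mathcal L_X-\nabla_{v_X}$. On the fixed point set of $g\in G$, put
$$\Ch_g(\CF)=\Tr(ge^R),\qquad \Td_g(\CF)=\det_{\CF^g}\frac{R}{1-e^{-R}}\ \det_{\CF/\CF^g}(1-g^{-1}e^{-R})^{-1}.$$
Let $B_k(g)$ be the component of degree $2k$ of the formal series $\Td_g(TM_\C)$, where $X$ has degree $2$. The series $\sum_kB_k(g)$ is the formal $\hat A$ class of \cite{V1}, twisted by $g$. On an oriented space $Y$ of even dimension we write $\int'_Y=(-2i\pi)^{-\dim Y/2}\int_Y$, component by component. We orient $T^*M^g$ by $d\ell$.

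Choose invariant metrics and connections on $p^*\CE^\pm$ which correspond under $\sigma$ outside a small neighborhood of the set where $\sigma$ is not invertible. Put $\Ch_g(\sigma)=\Ch_g(p^*\CE^+)-\Ch_g(p^*\CE^-)$. Write a test function on $\ft^*$ as $\phi(y)=\int_\ft e^{i\la y,X\ra}\hat\phi(X)dX$. Vergne's distributions are
\begin{equation}\label{eq:mk}
\la m_k(g,\sigma),\phi\ra=\lim_{s\to\infty}\int'_{T^*M^g}\int_\ft e^{-isd_\ft\ell(X)}\Ch_g(\sigma)(X)B_k(g)(X)\hat\phi(X)\,dX.
\end{equation}
The outer integral is taken over a neighborhood of $\mu^{-1}(0)$ in which $\Ch_g(\sigma)$ has relatively compact support. The result is independent of the choices \cite{DPV1}. If $\phi$ is supported in a given ball, the inner integral is supported in a set $s|\mu|\le C$. By Stokes' formula the limit is therefore attained for large $s$. We regard $m_k(g,\sigma)$ as a generalized function, using the measure $dy$ defined by $\Lambda$.

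We also need Kawasaki's formula \cite{Kaw,V2}. Let $Z$ be a compact regular level set of $\Psi$, as in Theorem \ref{th:PV}(a), and let $\theta$ be an invariant connection form on $Z$, with $\theta(v_X)=X$. Equivariant classes on $Z^g$ are represented by basic forms, and $X$ is represented by $d\theta$. Then
\begin{equation}\label{eq:kawasaki}
\RR(Z/G,\CF)=\frac1{|G/T|}\sum_{g\in G}\int'_{Z^g/T}\Ch_g(\CF)\Td_g(\CT),
\end{equation}
and the sum is finite. Here $\int_{Z^g/T}\alpha=(2\pi)^{-r}\int_{Z^g}\theta_1\cdots\theta_r\,\alpha$, in coordinates given by a basis of $\Lambda$. The orientation of $P^g$ is $\prod_a(d\Psi_a\wedge\theta_a)$ times that of $Z^g/T$.

\section{The manifold attached to a symbol}\label{sec:model}

In this section $G$ is any compact Lie group. Choose an invariant smooth function $f$ on $T^*M$, equal to $1$ near $K$, such that $0$ is a regular value and $D=\{f\ge0\}$ is compact. The set $D$ may be taken in any given neighborhood of $K$. Its double is the compact hypersurface
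$$\Sigma=\{(z,t)\in T^*M\times\R:\ t^2=f(z)\}.$$
Choose $\epsilon>0$ such that $\sigma$ is invertible at all points of $D\cap\{|\mu|\le2\epsilon\}$ outside the interior of $\{f=1\}$. Take invariant metrics and connections on $p^*\CE^\pm$ which correspond under $\sigma$ near these points. Let $N=\Sigma\cap\{|\mu|<\epsilon\}$. Gluing $p^*\CE^+$ on $t\geq0$ to $p^*\CE^-$ on $t\le0$ gives a Hermitian bundle $E$ with connection, defined near the closure of $N$.

The Levi-Civita connection splits a tangent vector of $T^*M$ into a horizontal part $a$ and a vertical part $b$. We identify this vector with $b+ia\in TM_\C$. The resulting almost complex structure is compatible with $d\ell$. The outward normal of $\Sigma$ gives $TN\oplus\R\simeq TM_\C\oplus\R$.

Let $\pi:P\to N$ be the bundle of lines in $E$ and $L$ the tautological bundle. We give the fibers the complex structure for which $L$ is $\mathcal O(1)$. Then $P$ is stably complex, with
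$$\CT=TM_\C\oplus T_\pi .$$
We equip $T_\pi$ with the induced connection, and $L$ with the induced connection minus $is\ell$. The moment map of $L$ is then the map $\Psi$ of \eqref{eq:Psi}, and $\Psi-s\mu$ is bounded.

\begin{proposition}\label{prop:model}
Let $\CF$ be $L$ or $L\otimes\ext T_\pi^*$. Let $y$ vary in a bounded set of $G$-fixed points of $\g^*$, and let $s$ be large. Then the zero set of $\kappa_{\Psi-y}$ is compact, and
$$\Index_G(\sigma)=Q(\CF,\Psi-y).$$
\end{proposition}

\begin{proof}
At a point $(x,\xi)$ of $T^*M$, let $u=v_{\mu(x,\xi)}(x)\in T_xM$. Then
\begin{equation}\label{eq:u}
\la\xi,u\ra=|\mu|^2 .
\end{equation}
So on each of $T^*M$, $N$ and $P$, the field $\kappa_\mu$ vanishes exactly on $\mu^{-1}(0)$. On $T^*M\to M$ and on $P\to N$, write $\kappa_\mu=\kappa'+\kappa''$ for its horizontal and vertical parts. For $0\le\rho\le1$, the vector $\kappa'+\rho\kappa''$ is orthogonal to $\kappa_\mu$ only if $\kappa'=0$, that is, only on $\mu^{-1}(0)$. By (A1) we may therefore replace $\kappa_\mu$ by $\kappa'$ in the symbols below.

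\emph{Step 1: from $M$ to $T^*M$.} Denote a covector of $T^*M$ at $(x,\xi)$ by $\zeta=(a,b)$. For $0\le\vartheta\le\pi/2$, consider the symbol
$$\tau_\vartheta=\sigma(x,\,a\cos\vartheta+\xi\sin\vartheta)\boxtimes\cl\big(\xi\cos\vartheta-(a-u)\sin\vartheta+ib\big).$$
By (A2), $\tau_0$ has the same index as $\sigma$. Suppose that $\zeta$ is orthogonal to the orbit and that $\tau_\vartheta$ is not invertible at $\zeta$. Then $b=0$, so $a$ is orthogonal to the orbit of $x$, and in particular to $u$. Also $\xi\cos\vartheta-(a-u)\sin\vartheta=0$. Pairing with $u$ gives
$$|\mu|^2\cos\vartheta+|u|^2\sin\vartheta=0 .$$
By \eqref{eq:u}, both $\mu$ and $u$ vanish. Hence $\xi\cos\vartheta-a\sin\vartheta=0$ and $(x,a\cos\vartheta+\xi\sin\vartheta)\in K$. These conditions define a compact set, so (A1) applies.

The second factor of $\tau_{\pi/2}$ is $\cl(i(b+i(a-u)))$. A rotation removes the scalar $i$, and we may replace $u$ by $\kappa_\mu$. Thus $\Index_G(\sigma)$ is the index of the symbol $\sigma(x,\xi)\boxtimes\cl(\zeta-\kappa_\mu)$ on the manifold $T^*M$.

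\emph{Step 2: from $T^*M$ to $N$.} Consider the morphism $E\to p^*\CE^-$ equal to $\sigma$ for $t\ge0$ and to the identity for $t\le0$. On $\mu^{-1}(0)$ it is invertible outside $K\times\{1\}$. Near this set, $N$ coincides with $T^*M$, together with its spinor bundle. By (A1) and Step 1,
$$\Index_G(\sigma)=Q_N(E,\mu)-Q_N(p^*\CE^-,\mu).$$
The reflection $t\mapsto-t$ preserves $\mu$ and $p^*\CE^-$. We have $\Gamma\cl(w,t)\Gamma=-\cl(w,-t)$. So $\Gamma$ lifts the reflection to $\CS$, intertwines the Clifford actions up to sign, and reverses the grading. Hence $Q_N(p^*\CE^-,\mu)$ is equal to its opposite, and is zero.

\emph{Step 3: from $N$ to $P$.} On a projective space, the sheaf $\Omega^k(1)$ has no cohomology for $k\ge1$, and $\mathcal O(1)$ has cohomology only in degree $0$. So for both choices of $\CF$, the index along the fibers of the Dolbeault operator twisted by $\CF$ is $E$. By (A2), $Q_N(E,\mu)=Q_P(\CF,\mu)$.

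\emph{Step 4: from $\mu$ to $\Psi-y$.} Rescaling $\mu$ to $s\mu$ does not change the index. Along the segment from $s\mu$ to $\Psi-y$, the field $\kappa$ projects to $su+O(1)$ on $M$. By \eqref{eq:u}, for large $s$ it has no zero where $|\mu|\ge\epsilon/2$. We conclude by (A1).
\end{proof}

\section{The multiplicity index formula for an abelian group}

In this section $G$ is abelian, its identity component $T$ has dimension $r$, and (H) holds. We allow $G$ to be disconnected, since this is needed in Section \ref{sec:general}. A character $\chi$ of $G$ restricts to a weight $d\chi\in\Lambda$. As in \cite{V1}, $g\in G$ is a \emph{vertex} if it fixes a point of $M$ whose stabilizer is finite.

By the slice theorem, only finitely many pairs $(U,F)$ with generic infinitesimal stabilizer $\R U$ on $F$ have $F$ meeting a given compact set. We take $D$ so small that, for such pairs, $T^*F$ meets $D$ only if it meets $K$.

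For a point $e\in P$ with infinitesimal stabilizer $\ft_e\ne0$, let $A_e$ be the set of $y\in\ft^*$ whose restriction to $\ft_e$ is the weight of $L_e$. Then $\Psi(e)\in A_e$. These proper affine subspaces form a finite family $\CA$, independent of $s$. Let $A$ be their union. Fix an arbitrarily large open ball $O\subset\ft^*$. Take $s$ so large that $\Psi$ is proper over $O$, that Proposition \ref{prop:model} holds on $O$, and that the limit \eqref{eq:mk} is attained on $O$. For a regular value $y\in O$, put $P_y=\Psi^{-1}(y)/G$.

\begin{theorem}\label{th:abelian}
Let $\fc$ be a chamber.

{\rm(i)} Outside $A$, each $m_k(g,\sigma)$ is locally a polynomial. It vanishes there if $k>\dim M^g-r$, or if $g$ is not a vertex. On $\fc\setminus A$, the sum $m(g,\sigma)=\sum_km_k(g,\sigma)$ is a single polynomial $m_\fc(g,\sigma)$, which is zero for all but finitely many $g$.

{\rm(ii)} For every regular value $y\in(\fc\cap O)\setminus A$ and every character $\chi$, the number
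$$q_\fc(\chi)=\frac1{|G/T|}\sum_{g\in G}\chi(g)^{-1}m_\fc(g,\sigma)(d\chi)$$
is equal to $\RR(P_y,L\otimes\chi^{-1}\otimes\ext T_\pi^*)$.

{\rm(iii)} If $d\chi\in\hat\fc$, then $\mult_G(\sigma)(\chi)=q_\fc(\chi)$.

{\rm(iv)} There is $c>0$ such that $\mult_G(\sigma)(\chi)=\RR(P_y,L\otimes\chi^{-1})$ for every regular value $y\in O$ with $|y-d\chi|<c$.
\end{theorem}

This contains Theorem \ref{th:torus}. The proof occupies the next four subsections.

\subsection{Localization near a level set}
Let $y\in O$. The field $\kappa_{\Psi-y}$ vanishes at $e$ when $\beta=\Psi(e)-y$ lies in $\ft_e$. If $\beta\ne0$, then $y+\beta$ is the orthogonal projection of $y$ on $A_e$. So the zero set is a finite disjoint union of compact sets
$$Z_\beta=P^\beta\cap\Psi^{-1}(y+\beta).$$

\begin{lemma}\label{lem:estimate}
Let $\CF$ be $L$ or $L\otimes\ext T_\pi^*$. Let $\beta\neq0$, and let $Z$ be an invariant open and closed subset of $Z_\beta$. If $\chi$ occurs in $Q(\CF,\Psi-y,Z)$, then
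$$\la d\chi,\beta\ra\ge\la y+\beta,\beta\ra+\min_x\nu(\beta,T_xM),$$
where $x$ runs over the image of $Z$ in $M$.
\end{lemma}

\begin{proof}
At a point of $Z$, let $t_\pi\ge0$ be the sum of the positive weights of $\beta$ on $T_\pi$. Then $t(\beta)=\nu(\beta,T_xM)+t_\pi$. The weight on $L$ is $\la y+\beta,\beta\ra$, and the least weight on $\ext T_\pi^*$ is $-t_\pi$. Apply \eqref{eq:bound}.
\end{proof}

\begin{lemma}\label{lem:near}
There is $c>0$ such that, if $|y-d\chi|<c$, the multiplicity of $\chi$ in $Q(\CF,\Psi-y,\Psi^{-1}(y))$ is $\mult_G(\sigma)(\chi)$, for both choices of $\CF$.
\end{lemma}

\begin{proof}
By (H), $\ft_x$ acts faithfully on $T_xM$. Only finitely many such representations occur for $x\in p(D)$. So there is $c>0$ with $\nu(\beta,T_xM)\ge c|\beta|$ for all these $x$ and all $\beta\in\ft_x$. If $\chi$ occurs in a term with $\beta\ne0$, Lemma \ref{lem:estimate} gives $\la d\chi-y,\beta\ra\ge c|\beta|$, which is impossible. Now use Proposition \ref{prop:model}.
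\end{proof}

Together with Theorem \ref{th:PV}(a), this proves (iv).

\subsection{Crossing a wall}
From now on $\CF=L\otimes\ext T_\pi^*$, and
$$Q_y=Q(\CF,\Psi-y,\Psi^{-1}(y)).$$
If a small ball $O'\subset O$ misses $A$, the action on $\Psi^{-1}(O')$ is locally free. The only zeros of $\kappa_{\Psi-y}$ in this open set are then the points of $\Psi^{-1}(y)$. By (A1), $Q_y$ is locally constant on $O\setminus A$.

\begin{lemma}\label{lem:cross}
Let $y_0\in O$ lie on exactly one member of $\CA$, and suppose that it is a hyperplane $\la y,U\ra=w$, with $\la\Lambda,U\ra=\Z$. Let $y_\pm=y_0\pm\delta U$ with $\delta>0$ small. If $\chi$ occurs in $Q_{y_+}-Q_{y_-}$, then there is a wall $(U,F,w)$ such that
$$|\la d\chi,U\ra-w|\ge\nu_F .$$
\end{lemma}

\begin{proof}
Let $O'\subset O$ be a ball around $y_0$ meeting no other member of $\CA$. In $\Psi^{-1}(O')$ all infinitesimal stabilizers are $0$ or $\R U$. For $y\in[y_-,y_+]$, the zero set of $\kappa_{\Psi-y}$ in this open set is $\Psi^{-1}(y)\cup Z$, where $Z=P^U\cap\Psi^{-1}(y_0)$. By (A1),
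$$Q_{y_+}-Q_{y_-}=Q(\CF,\Psi-y_-,Z)-Q(\CF,\Psi-y_+,Z).$$
Split $Z$ into its parts $Z_F$ lying over the sets $G\cdot F$, where $F$ is a component of $M^U$. Consider a non empty part.

Suppose that some $X\notin\R U$ acts trivially on $F$. Then $X$ acts trivially on $T^*F$, so $v_X$ is vertical for $\pi$ along $Z_F$. It has no zero on $Z_F$, where the stabilizers are $\R U$. Thus $T_\pi$ has an invariant section without zeros near $Z_F$. The even and odd parts of $\ext T_\pi^*$ are then isomorphic near $Z_F$, and $Z_F$ contributes nothing.

Otherwise $(U,F,w)$ is a wall, because $T^*F$ meets $D$ and $w$ is the weight of $U$ on a line of $E$. Apply Lemma \ref{lem:estimate} to $Z_F$. For $y_-$ we have $\beta=\delta U$, which gives $\la d\chi,U\ra\ge w+\nu_F$. For $y_+$ we have $\beta=-\delta U$, which gives $\la d\chi,U\ra\le w-\nu_F$.
\end{proof}

\subsection{The splines as integrals on reduced spaces}

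\begin{lemma}\label{lem:spline}
Let $O'\subset O\setminus A$ be a ball. On $O'$, each $m_k(g,\sigma)$ is a polynomial. It is zero if $k>\dim M^g-r$, or if $g$ is not a vertex. Let $m'(g)$ be the sum over $k$ of these polynomials. Then $m'(g)=0$ for all but finitely many $g$, and for $y\in O'$ the multiplicity of any $\chi$ in $Q_y$ is
$$\frac1{|G/T|}\sum_{g\in G}\chi(g)^{-1}m'(g)(d\chi).$$
\end{lemma}

\begin{proof}
The manifold $P^g$ is the disjoint union of the projective bundles of the eigenbundles of $g$ on $E|_{N^g}$. Its vertical tangent bundle is $T_\pi^g$. Let $\Eul_g$ be the determinant of the equivariant curvature of $T^g_\pi$.

On the projective space of $\C^n$, the localization formula gives
$$\int' e^{R^L(Y)}\det R^{T_\pi}(Y)=\Tr e^Y,\qquad Y\in\mathfrak u(n).$$
The equivariant Chern--Weil map commutes with integration along the fibers \cite[Section 7.6]{BGV}. Hence the normalized integral of $\Ch_g(L)\Eul_g$ along the fibers of $P^g\to N^g$ is the differential form $e^{-isd_\ft\ell}\Ch_g(E)$. The two halves of $\Sigma^g$ project onto $D^g$ with opposite orientations. So \eqref{eq:mk} becomes, for $\phi$ supported in $O$,
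$$\la m_k(g,\sigma),\phi\ra=\la I(\Eul_gB_k(g)),\phi\ra,$$
where
$$\la I(\alpha),\phi\ra=\int'_{P^g}\int_\ft\Ch_g(L)(X)\,\alpha(X)\,\hat\phi(X)\,dX .$$

Let $\alpha$ be closed and polynomial in $X$. The inner integral is a combination of derivatives of $\phi$ composed with $\Psi$, so it is supported in $\Psi^{-1}(\operatorname{supp}\phi)$. By Stokes' formula, the restriction of $I(\alpha)$ to $O'$ depends only on the class of $\alpha$ on $P^g\cap\Psi^{-1}(O')$. The action there is locally free, so equivariant cohomology vanishes in large degrees. Multiplying $\alpha$ by a linear function of $X$ differentiates $I(\alpha)$. Hence all derivatives of large order of $I(\alpha)$ vanish on $O'$, and $I(\alpha)$ is a polynomial there.

To compute it, we may shrink $O'$ around a regular value, by Sard's theorem. Then $\Psi^{-1}(O')=Z\times O'$, where $Z$ is a level set and $\Psi$ is the second projection $y$. Adding $i\la y,\theta\ra$ to the connection of $L$ gives a connection with zero moment, whose curvature $R_0$ is basic. Thus
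$$R^L(X)=R_0-i\la dy,\theta\ra-i\la y,d\theta\ra+i\la y,X\ra .$$
Replace $e^{R_0}\alpha$ by a cohomologous basic form pulled back from $Z^g$. The integration in $X$ then produces $\phi(y)$. Only the term $(-i)^r\prod_a(dy_a\wedge\theta_a)$ of $e^{-i\la dy,\theta\ra}$ contributes, and it yields the factor $(-2i\pi)^r$. We obtain
\begin{equation}\label{eq:reduced}
m_k(g,\sigma)(y)=\int'_{Z^g/T}\Ch_g(L)\,\Eul_g\,B_k(g)\,e^{-i\la y,d\theta\ra}.
\end{equation}

This is zero unless $Z^g\ne\emptyset$, which happens for finitely many $g$. The dimension of $Z^g/T$ is $2(\dim M^g-r)$ plus the degree of $\Eul_g$. So \eqref{eq:reduced} vanishes for $k>\dim M^g-r$. If $g$ is not a vertex, each component of $M^g$ is fixed by some non zero $X\in\ft$. On the part of $Z^g$ above it, $v_X$ is an invariant section of $T_\pi^g$ without zeros. The class $\Eul_g$ then vanishes, and so does \eqref{eq:reduced}.

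Finally, $\Td_g(T_\pi)\Ch_g(\ext T_\pi^*)=\Eul_g$. So on $Z^g/T$ we have
$$\Td_g(\CT)\Ch_g(\ext T_\pi^*)=\Eul_g\sum_kB_k(g),\qquad \Ch_g(\chi^{-1})=\chi(g)^{-1}e^{-i\la d\chi,d\theta\ra}.$$
Comparing \eqref{eq:reduced} with \eqref{eq:kawasaki}, the expression in the lemma is equal to $\RR(Z/G,\CF\otimes\chi^{-1})$. By Theorem \ref{th:PV}(a), this is the multiplicity of $\chi$ in $Q_y$.
\end{proof}

\subsection{End of the proof}
Call a segment in $O$ \emph{generic} if its endpoints are outside $A$ and each of its points in $A$ lies on exactly one member of $\CA$, which is a hyperplane. Almost every segment is generic.

A generic segment inside $\fc$ crosses no wall. By Lemma \ref{lem:cross}, $Q_y$ is therefore constant on $(\fc\cap O)\setminus A$. The functions $\chi\mapsto\chi(g)^{-1}$ are linearly independent over the polynomials in $d\chi$. So the polynomials $m'(g)$ of Lemma \ref{lem:spline} are the same throughout $(\fc\cap O)\setminus A$. Since $O$ is arbitrary, (i) and (ii) follow.

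Now let $d\chi\in\hat\fc$, and take $O$ containing $d\chi$ and meeting $\fc$. Choose a generic segment from $y\in\fc$ to a point $y'$ with $|y'-d\chi|<c$, such that no hyperplane of $\CA$ strictly separates $y'$ from $d\chi$. Consider a hyperplane crossed by the segment, written so that $\la y,U\ra<w<\la y',U\ra$. Then $w\le\la d\chi,U\ra$. For every wall $(U,F,w)$, the definition of $\hat\fc$ gives $\la d\chi,U\ra<w+\nu_F$. By Lemma \ref{lem:cross}, the multiplicity of $\chi$ does not change at this crossing. It is thus the same in $Q_y$ and in $Q_{y'}$. The first is $q_\fc(\chi)$, and the second is $\mult_G(\sigma)(\chi)$ by Lemma \ref{lem:near}. This proves (iii). \qed

\subsection{Continuity and sharpness}
The continuity theorem of \cite{V1} can now be strengthened.

\begin{corollary}
Let $G=T$ act with connected stabilizers. Let $\fc,\fc'$ be adjacent chambers separated by $\la y,U\ra=w$, and let $\nu$ be the least width of the walls $(U,F,w)$. Then $m_\fc(1,\sigma)-m_{\fc'}(1,\sigma)$ is divisible by $\prod_{|j|<\nu}(\la y,U\ra-w-j)$.
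\end{corollary}

\begin{proof}
The only vertex is $1$. By Lemmas \ref{lem:cross} and \ref{lem:spline}, the difference vanishes at all lattice points of the hyperplanes $\la y,U\ra=w+j$ with $|j|<\nu$. These points are Zariski dense in the hyperplanes.
\end{proof}

\begin{example}\label{ex:sharp}
Let $S^1$ act on $M=\C^k$ with positive weights $a_1,\dots,a_k$, and let $\sigma$ be the Bott symbol. All walls have width $\nu=\sum a_j$, and the last one is at $w=\nu$. For $\fc=(\nu,\infty)$ we get $\hat\fc=(0,\infty)$. The quasi-polynomial $q_\fc$ vanishes at all positive integers, so it is zero. But the multiplicity of $0$ is $1$. Hence, whatever the normal weights, the strict inequality defining $\hat\fc$ cannot be replaced by a weak one. The product with a torus acting on itself gives such examples in every rank.
\end{example}

\section{The case of a general compact group}\label{sec:general}

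Now $G$ is any compact Lie group, and $T$ is a maximal torus of its identity component.

\subsection{Reduction at zero}
Hypothesis (H) is not needed in this subsection.

\begin{theorem}\label{th:QR}
For large $s$, we have
$$[\Index_G(\sigma)]^G=[Q(L,\Psi,\Psi^{-1}(0))]^G .$$
If $0$ is a regular value of $\Psi$, this number is $\RR(\Psi^{-1}(0)/G,L)$.
\end{theorem}

The multiplicity of $V\in\hat G$ is obtained by applying this to $\sigma\otimes V^*$.

\begin{proof}
Each zero of $\kappa_\Psi$ is conjugate to a point $e$ with $\beta=\Psi(e)\in\ft_e$. If $\beta\neq0$, it is the projection of $0$ on a member of the finite family $\CA$ attached to the $T$-action. So the zero set is a finite disjoint union of sets $G\cdot(P^\beta\cap\Psi^{-1}(\beta))$. By Proposition \ref{prop:model} and Theorem \ref{th:PV}, it suffices to show that \eqref{eq:bound} is positive for $\beta\ne0$. The weight of $\beta$ on $L_e$ is $|\beta|^2$. It remains to prove that $t(\beta)\ge\nu(\beta,\g)$, and we adapt the usual Hamiltonian argument \cite{P1}.

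View $e$ as a point of the bundle of lines of $p^*\CE^+$ or of $p^*\CE^-$ over $T^*M$. This is an almost complex manifold with tangent space $(\CT_e,J)$ at $e$. On it, $\Psi$ is the moment map of a two-form $\Omega=s\,d\ell+\Omega_0$, where $\Omega_0$ is independent of $s$ and positive on the fibers. For large $s$ we have $\Omega(w,Jw)>0$ for all non zero tangent vectors $w$ over $D$.

Since $d\la\Psi,\beta\ra=-\iota(v_\beta)\Omega$, the point $e$ is critical for $\la\Psi,\beta\ra$, with Hessian $-\Omega(w,\beta\cdot w)$. Let $\CT_b\subset\CT_e$ be the space of weight $b$. For $b>0$, the Hessian is positive definite on $\CT_{-b}$. Let $\g_b\subset\g$ be the subspace where $(\operatorname{ad}\beta)^2=-b^2$. The map $X\mapsto X\cdot e$ sends $\g_b$ to $\CT_b\oplus\CT_{-b}$. By equivariance of $\Psi$, it pulls the Hessian back to $-|[X,\beta]|^2$, which is negative definite. Therefore $\dim_\R\g_b\le\dim_\R\CT_b$. Multiplying by $b/2$ and summing over $b>0$ gives $\nu(\beta,\g)\le t(\beta)$.
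\end{proof}

\subsection{The spline formula}
Choose positive roots, and let $\n\subset\g_\C$ be the sum of their root spaces. Let $H$ be the subgroup of $G$ preserving $\ft$ and $\n$. Its identity component is $T$. For a dominant weight $\lambda$, let $H_\lambda$ be its stabilizer in $H$. Consider the pairs $(\lambda,\tau)$, where $\tau$ is an irreducible representation of $H_\lambda$ on which $T$ acts by $\lambda$. Up to conjugation by $H$, they parameterize $\hat G$: the space of $\n$-invariants of $V_{\lambda,\tau}$ is the representation of $H$ induced from $\tau$. This follows from the highest weight theorem for disconnected groups \cite[Chapter IV]{KV} and Clifford theory.

For $h\in H$, let $\ft_h\subset\ft$ be the fixed subspace of $h$, and $T_h=\exp\ft_h$. The group $S_h$ generated by $h$ and $T_h$ is compact and abelian, with identity component $T_h$. Let $\q$ be the orthogonal complement of $\ft_h$ in $\g$. As a real $S_h$-module, $\q=\ft/\ft_h\oplus\n^*$. So
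$$W_h=\ext(\ft/\ft_h)_\C\otimes\ext\n^*$$
is a graded Clifford module for $\q$. Let $\mu_\q$ be the component of $\mu$ along $\q$. The symbol
$$\sigma_h=\sigma\boxtimes\cl(\mu_\q)$$
is $S_h$-transversally elliptic, with the same compact set $K$ as $\sigma$. Under (H), Theorem \ref{th:abelian} applies to it.

\begin{theorem}\label{th:disconnected}
Assume {\rm(H)}, and let $(\lambda,\tau)$ be as above. For each $h$ in a set of representatives of $H_\lambda/T$, put $\lambda_h=\lambda|_{\ft_h}$, and choose a chamber $\fc_h$ of $\sigma_h$ with $\lambda_h\in\hat\fc_h$. Then
\begin{equation}\label{eq:general}
\mult_G(\sigma)(V_{\lambda,\tau})=\frac1{|H_\lambda/T|}\sum_h\sum_{g\in hT_h}\frac{\overline{\Tr\tau(g)}\ m_{\fc_h}(g,\sigma_h)(\lambda_h)}{\det_{\ft/\ft_h}(1-h)} .
\end{equation}
\end{theorem}

Any chamber whose closure contains $\lambda_h$ may be used. If $G$ is connected, then $H=T$, and $\sigma_1$ is, up to the shift by $\rho$, the symbol through which \cite{V1} reduces to the maximal torus.

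\begin{proof}
Fix $h$ and write $S=S_h$. We first show, without using (H), that for each character $\chi$ of $S$,
\begin{equation}\label{eq:restrict}
\mult_S(\sigma_h)(\chi)=\sum_{V\in\hat G}\mult_G(\sigma)(V)\,[V\otimes W_h\otimes\chi^{-1}]^S .
\end{equation}
Clifford multiplication on $G\times_S(W_h\otimes\chi^{-1})$ is an elliptic symbol $\varsigma$ on $G/S$. By \cite{Bo},
$$[\Index_G(\varsigma)\otimes V]^G=[V\otimes W_h\otimes\chi^{-1}]^S ,$$
and this is zero for all but finitely many $V$. By (A2), the right hand side of \eqref{eq:restrict} is the invariant part of the index of $\varsigma\boxtimes\sigma$ on $G/S\times M=G\times_SM$. Over the base point of $G/S$, a covector $(\zeta,\xi)$ is orthogonal to the $G$-orbit exactly when $\xi$ is orthogonal to the $S$-orbit and $\zeta=\pm\mu_\q(\xi)$. The sign depends on the identification of $\q$ with the tangent space, and does not affect the class. So $\varsigma\boxtimes\sigma$ restricts to $\sigma_h\otimes\chi^{-1}$, and (A3) gives \eqref{eq:restrict}.

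Next we compute the trace of $h$ on the subspace of $V\otimes W_h$ of $T_h$-weight $\lambda_h$. The element $h$ permutes the $T$-weight spaces of $V\otimes\ext\n^*$, and $\lambda$ is the only $h$-fixed weight restricting to $\lambda_h$. The trace is therefore
$$\det_{\ft/\ft_h}(1-h)\ \Tr\big(h,(V\otimes\ext\n^*)_\lambda\big).$$
By Kostant's theorem \cite{Ko}, $H^j(\n,V)$ has no dominant weight for $j>0$. So $(V\otimes\ext\n^*)_\lambda=V^\n_\lambda$ as virtual representations of $H_\lambda$. Put
$$\CM_\lambda=\sum_{\tau'}\mult_G(\sigma)(V_{\lambda,\tau'})\,\tau' .$$
Multiply \eqref{eq:restrict} by $\chi(h)$, and sum over the $|S/T_h|$ characters with $d\chi=\lambda_h$. The right hand side becomes $\det_{\ft/\ft_h}(1-h)\Tr(h,\CM_\lambda)$. On the left we use Theorem \ref{th:abelian}(iii). The mean of $\chi(hg^{-1})$ over these characters is $(hg^{-1})^\lambda$ for $g\in hT_h$, and is zero otherwise. Hence
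$$\det_{\ft/\ft_h}(1-h)\ \Tr(h,\CM_\lambda)=\sum_{g\in hT_h}(hg^{-1})^\lambda\,m_{\fc_h}(g,\sigma_h)(\lambda_h).$$
Finally, $\tau^*\otimes\CM_\lambda$ is a virtual representation of the finite group $H_\lambda/T$. So the multiplicity of $\tau$ in $\CM_\lambda$ is the mean over $h$ of $\overline{\Tr\tau(h)}\Tr(h,\CM_\lambda)$. Since $\overline{\Tr\tau(h)}\,(hg^{-1})^\lambda=\overline{\Tr\tau(g)}$, we obtain \eqref{eq:general}.
\end{proof}

\begin{example}
Let $G=O(2)$ act on the circle, and let $\sigma$ be the zero map from the trivial line bundle to the zero bundle. Its index is $L^2(S^1)$. Here $H=G$. For $h=1$, the only non zero spline is $m(1,\sigma_1)=1$, so each representation with $\lambda\ne0$ has multiplicity $1$. For $\lambda=0$, a reflection $h$ also contributes. Then $T_h$ is trivial and $\sigma_h$ is the de Rham symbol. Its Lefschetz number is $m(h,\sigma_h)=2$, and $\det_\ft(1-h)=2$. Formula \eqref{eq:general} gives $\frac12(1+1)=1$ for the trivial character, and $\frac12(1-1)=0$ for the determinant.
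\end{example}

We end with an orbifold formula that needs neither (H) nor a regular value. Let $V\in\hat G$, and embed $G$ in $U(n-1)\subset U(n)$. Let $\tilde\sigma$ be the symbol on $\tilde M=U(n)\times_GM$ corresponding to $\sigma\otimes V^*$ by (A3). Let $(\tilde P,\tilde L,\tilde\Psi)$ be the data of Section \ref{sec:model} for the symbol $\tilde\sigma_1$ and the maximal torus $\tilde T$ of $U(n)$.

\begin{corollary}\label{cor:orbifold}
For large $s$ and every regular value $y$ of $\tilde\Psi$ close enough to $0$,
$$\mult_G(\sigma)(V)=\RR(\tilde\Psi^{-1}(y)/\tilde T,\tilde L).$$
\end{corollary}

\begin{proof}
Each component of $\tilde M$ maps onto $U(n)/U(n-1)$, on which $U(n)$ acts faithfully. So (H) holds for $\tilde M$. By (A3), $\mult_G(\sigma)(V)$ is the invariant part of the index of $\tilde\sigma$. By \eqref{eq:restrict} and Kostant's theorem, this is $\mult_{\tilde T}(\tilde\sigma_1)(0)$. Apply Theorem \ref{th:abelian}(iv).
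\end{proof}

\begin{thebibliography}{99}

\bibitem{At} Atiyah M. F., Elliptic operators and compact groups. {\it Lecture Notes in Math.} {\bf 401}, Springer, 1974.

\bibitem{BD} Baum P., Douglas R. G., $K$ homology and index theory. {\it Proc. Sympos. Pure Math.} {\bf 38} (1982), Part 1, 117--173.

\bibitem{BGV} Berline N., Getzler E., Vergne M., {\it Heat kernels and Dirac operators.} Grundlehren 298, Springer, 1992.

\bibitem{Bo} Bott R., The index theorem for homogeneous differential operators. In {\it Differential and combinatorial topology}, Princeton Univ. Press, 1965, 167--186.

\bibitem{BKR} Br\"uning J., Kamber F. W., Richardson K., The eta invariant and equivariant index of transversally elliptic operators. arXiv:1005.3845.

\bibitem{DPV1} De Concini C., Procesi C., Vergne M., The infinitesimal index. {\it J. Inst. Math. Jussieu} {\bf 12} (2013), 297--334.

\bibitem{DPV2} De Concini C., Procesi C., Vergne M., Box splines and the equivariant index theorem. {\it J. Inst. Math. Jussieu} {\bf 12} (2013), 503--544.

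\bibitem{HS} Hochs P., Song Y., Equivariant indices of Spin$^c$-Dirac operators for proper moment maps. {\it Duke Math. J.} {\bf 166} (2017), 1125--1178.

\bibitem{JK} Jeffrey L. C., Kirwan F. C., Localization and the quantization conjecture. {\it Topology} {\bf 36} (1997), 647--693.

\bibitem{Kas} Kasparov G., Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory. {\it J. Noncommut. Geom.} {\bf 10} (2016), 1303--1378.

\bibitem{Kaw} Kawasaki T., The index of elliptic operators over $V$-manifolds. {\it Nagoya Math. J.} {\bf 84} (1981), 135--157.

\bibitem{KV} Knapp A. W., Vogan D. A., {\it Cohomological induction and unitary representations.} Princeton Univ. Press, 1995.

\bibitem{Ko} Kostant B., Lie algebra cohomology and the generalized Borel--Weil theorem. {\it Ann. of Math.} {\bf 74} (1961), 329--387.

\bibitem{LPV} Loizides Y., Paradan P.-E., Vergne M., Semi-classical analysis of piecewise quasi-polynomial functions and applications to geometric quantization. arXiv:1907.01428.

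\bibitem{Me} Meinrenken E., On Riemann--Roch formulas for multiplicities. {\it J. Amer. Math. Soc.} {\bf 9} (1996), 373--389.

\bibitem{MS} Meinrenken E., Sjamaar R., Singular reduction and quantization. {\it Topology} {\bf 38} (1999), 699--762.

\bibitem{P1} Paradan P.-E., Localization of the Riemann--Roch character. {\it J. Funct. Anal.} {\bf 187} (2001), 442--509.

\bibitem{P2} Paradan P.-E., Wall-crossing formulas in Hamiltonian geometry. In {\it Geometric aspects of analysis and mechanics}, Progr. Math. 292, Birkh\"auser, 2011, 295--343.

\bibitem{PV1} Paradan P.-E., Vergne M., Witten non abelian localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem. {\it Mem. Amer. Math. Soc.} {\bf 261} (2019). arXiv:1504.07502.

\bibitem{PV2} Paradan P.-E., Vergne M., Equivariant Dirac operators and differentiable geometric invariant theory. {\it Acta Math.} {\bf 218} (2017), 137--199.

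\bibitem{St} Sternberg S., Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field. {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 74} (1977), 5253--5254.

\bibitem{SV} Szenes A., Vergne M., Residue formulae for vector partitions and Euler--MacLaurin sums. {\it Adv. in Appl. Math.} {\bf 30} (2003), 295--342.

\bibitem{TZ} Tian Y., Zhang W., An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg. {\it Invent. Math.} {\bf 132} (1998), 229--259.

\bibitem{V1} Vergne M., Formal equivariant $\hat A$ class, splines and multiplicities of the index of transversally elliptic operators. {\it Izv. Math.} {\bf 80} (2016). arXiv:1211.5547.

\bibitem{V2} Vergne M., Equivariant index formulas for orbifolds. {\it Duke Math. J.} {\bf 82} (1996), 637--652.

\bibitem{V3} Vergne M., Poisson summation formula and box splines. arXiv:1302.6599.

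\bibitem{W} Witten E., Two dimensional gauge theories revisited. {\it J. Geom. Phys.} {\bf 9} (1992), 303--368.

\end{thebibliography}
\end{document}
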